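\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Parity lemma}

\title{A short proof that bipartite graphs of minimum degree at least three\\
have vertex-coloring 2-edge-weightings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Yu and Zhang proved that the edges of every 3-connected bipartite graph
can be weighted with 1 and 2 so that adjacent vertices receive different sums.
We give a self-contained one-page proof, which needs only minimum degree at
least~3. Its only tool is switching the weights along a path. With small
changes, the proof works for any two distinct real weights.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. Given weights on the edges of a graph, let $c(v)$
be the sum of the weights of the edges at $v$. The weighting is \emph{proper},
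or \emph{vertex-coloring}, if $c(u)\ne c(v)$ for every edge $uv$.

The main theorem of Lu, Yu and Zhang \cite[Theorem 3.2]{LYZ} says that every
3-connected bipartite graph has a proper $\{1,2\}$-weighting. A 3-connected
graph has minimum degree at least~3, so their theorem is contained in the
following one.

\begin{theorem}\label{main}
Every bipartite graph of minimum degree at least $3$ has a proper
$\{1,2\}$-weighting.
\end{theorem}

\paragraph{Previous proofs.}
I know of four routes to the 3-connected theorem. Each uses the parity lemma of
Section~2 together with further machinery.
\begin{itemize}
\item The original proof \cite{LYZ} quotes a theorem of Chang, Lu, Wu and Yu
\cite{CLWY} for regular graphs. For other graphs it shows that a suitable
vertex of minimum degree, and one more edge at each neighbor of the same
degree, can be deleted without disconnecting the graph. This takes an extremal
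argument in an auxiliary multigraph and a count of components.
\item Lu \cite{Lu} treats bipartite graphs that are 2-connected and
3-edge-connected. He uses Lov\'asz's parity factor theorem, and quotes
\cite{CLWY} for cubic graphs. He also asks whether Theorem~\ref{main} holds.
\item Thomassen, Wu and Zhang \cite{TWZ} show that the connected bipartite
graphs with no proper $\{1,2\}$-weighting are exactly the \emph{odd
multi-cacti}. This implies Theorem~\ref{main}. They use a structural analysis
of a minimal counterexample and another edge-deletion lemma.
\item Madarasi and Szeidemann \cite{MS} extend that characterization to all
distinct real weights $a,b$ with $ab(a+b)\ne0$. They use structural
reductions, Frank's theorem on degree-constrained spanning trees, and a
separate argument for a cubic configuration.
\end{itemize}

\paragraph{What is new.}
The statement of Theorem~\ref{main} is known, and the contribution is its
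proof. The proof needs no edge-deletion lemma, factor theorem or minimal
counterexample, and it does not treat regular or cubic graphs separately. It
quotes no outside result.

As in earlier proofs, parity separates all adjacent vertices except at one
vertex $x$. We choose $x$ without looking at degrees, so that deleting $x$, its
neighbors and its twins in a set $D$ leaves a connected graph. We then write
down the weights of all the deleted edges explicitly.

Two ingredients are borrowed. The parity lemma is standard, and its use for
edge-weightings goes back to Karo\'nski, {\L}uczak and Thomason \cite{KLT}.
Step~1 is a version of choosing $x$ to maximize a component of $G-N[x]$. I
recall that device from the treatment of regular graphs in \cite{CLWY}, and a
variant appears in \cite{Ly}. The new part is the weighting in Steps~2 and~3,
which makes this choice sufficient whatever the degrees are.

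\section{The proof}

To \emph{switch} an edge is to replace its weight by the other allowed weight.

\begin{lemma}
Let $H$ be a connected subgraph of a $\{1,2\}$-weighted graph, and let
$T\subseteq V(H)$ have even size. By switching edges of $H$, we can change the
parity of $c(v)$ for exactly the vertices $v\in T$.
\end{lemma}

\begin{proof}
Split $T$ into pairs. For each pair in turn, switch the edges of a path in $H$
joining the pair. This changes the parity at the two ends of the path and
nowhere else.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that the graph $G$ is connected. Let $U,W$ be its two classes. If
one class has even size, give every edge weight~2 and apply the lemma with $T$
equal to that class. The result is proper. So assume that $|U|$ and $|W|$ are
both odd.

We will find a vertex $x$, in $U$ say, and a weighting such that, with
$r=c(x)$,
\begin{equation}\label{par}
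c(v)\equiv r \ \text{ on } W\cup\{x\},\qquad
c(v)\equiv r+1 \ \text{ on } U\setminus\{x\} \pmod 2,
\end{equation}
and $c(v)\ne r$ for every neighbor $v$ of $x$. Such a weighting is proper.

\medskip\noindent\textbf{Step 1: a partition.}
Choose an inclusion-maximal vertex set $C$ such that $G[C]$ is connected and
some vertex outside $C$ has no neighbor in $C$. (Any single vertex forms a set
with these two properties.) Let $S$ be the set of vertices outside $C$ that
have a neighbor in $C$, and let $D=V(G)\setminus(C\cup S)$. Both $S$ and $D$
are nonempty.

Every $v\in S$ is adjacent to all of $D$, since otherwise we could add $v$ to
$C$. So we may name the classes so that $D\subseteq U$ and $S\subseteq W$.
Every vertex of $D$ then has neighborhood exactly $S$. Put $k=|D|$ and
$s=|S|\ge3$, and fix $x\in D$.

\medskip\noindent\textbf{Step 2: the edges between $D$ and $S$.}
Start with weight~2 on all these edges, and lower some of them to~1 as follows.
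For $v\in S$, let $\sigma(v)$ be the resulting total weight of the edges from
$v$ to $D$.
\begin{itemize}
\item[(A)] \emph{If $s\ge k+2$,} lower one edge at each vertex of
$D\setminus\{x\}$. Then $r=2s$ and $\sigma(v)\le 2k\le r-4$.
\item[(B)] \emph{If $s\le k+1$,} lower all edges at $x$, so that $r=s$. Note
that $k\ge2$. If $s$ is even, then $k\ge3$, and we also lower one edge at each
vertex of $D\setminus\{x\}$, choosing these edges not all at the same vertex of
$S$. Every $v\in S$ keeps an edge of weight~2, so $\sigma(v)\ge k+1\ge r$.
\end{itemize}
In both cases, the vertices of $D\setminus\{x\}$ have sum $2s-1$ if $r$ is even
and $2s$ if $r$ is odd. So \eqref{par} holds on $D$.

\medskip\noindent\textbf{Step 3: the edges between $S$ and $C$.}
Each $v\in S$ has at least one edge to $C$. Give its edges to $C$ weight~1, and
raise one of them to~2 if this is needed to make $c(v)\equiv r\pmod 2$.

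Suppose that now $c(v)=r$. Then $\sigma(v)<r$, so we are in case (A), and the
edges from $v$ to $C$ have total weight $r-\sigma(v)\ge4$. At most one of them
has weight~2, so at least two have weight~1. Raise two of these, making
$c(v)=r+2$. Now every $v\in S$ satisfies \eqref{par} and $c(v)\ne r$.

\medskip\noindent\textbf{Step 4: the edges inside $C$.}
Weight these edges arbitrarily. The set $T$ of vertices violating \eqref{par}
lies in $C$. The parities prescribed by \eqref{par} have even sum, because
$W\cup\{x\}$ and $U\setminus\{x\}$ have even size. Also $\sum_v c(v)$ is even,
being twice the total weight. Hence $|T|$ is even. Apply the lemma with
$H=G[C]$. This establishes \eqref{par} everywhere and changes no sum in
$S\cup D$.
\end{proof}

\section{Arbitrary weights}

This section is not needed for Theorem~\ref{main}. It shows that the same
construction handles every pair of weights.

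\begin{theorem}\label{real}
For any distinct real numbers $a,b$, every bipartite graph of minimum degree at
least $3$ has a proper $\{a,b\}$-weighting.
\end{theorem}

Most of this was known, by separate arguments. It follows from \cite{MS} when
$ab(a+b)\ne0$. It is due to Skowronek-Kazi\'ow \cite{SK} when $ab=0$; see also
\cite{TWZ}. When $a+b=0$, it follows for 2-connected graphs from a theorem of
Bensmail, Mc~Inerney and Lyngsie \cite{BML}. These theorems do not cover graphs
with cut vertices when $a+b=0$.

\begin{proof}
After multiplying the weights by a nonzero constant and renaming them, we may
assume that $b=a+1$ and $a+b\ge0$. In particular $b>0$. By the \emph{parity} of
a real number $z$ we mean that of $\lfloor z\rfloor$. (A similar normalization
is used in \cite{MS}.) Switching an edge reverses the parity at both its ends.
So the parity lemma still holds, and
\[
\varepsilon=\sum_v\lfloor c(v)\rfloor \bmod 2
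\]
does not depend on the weighting.

Again let $G$ be connected. Consider the two parity patterns in which one class
is odd and the other is even. If either has sum $\varepsilon$ modulo~2, the
lemma realizes it and we are done. Otherwise, reversing either pattern at one
vertex gives a pattern with sum $\varepsilon$. The pattern \eqref{par} is of
this kind, so the set $T$ in Step~4 will have even size.

Carry out Steps~1 and~2 with $a,b$ in place of $1,2$. In case (B) with $s$
even, spread the $k-1\ge2$ lowered edges at $D\setminus\{x\}$ as evenly as
possible over the $s\ge4$ vertices of $S$. Then no vertex of $S$ meets more
than half of them. For $y\in D\setminus\{x\}$, the difference $c(y)-r$ is $-1$
in case (A), and is whichever of $s,s-1$ is odd in case (B). So \eqref{par}
holds on $D$.

We claim that every $v\in S$ satisfies
\begin{equation}\label{gap}
r-\sigma(v)\notin\{a,\ b,\ a+b\}.
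\end{equation}
All three numbers lie in the interval $[a,2b)$.
\begin{itemize}
\item In case (A), $r-\sigma(v)\ge sb-kb\ge2b$.
\item In case (B) with $a\ge0$, the vertex $v$ has an edge of weight $b$ to
$D$, so $r-\sigma(v)\le(k+1)a-(ka+1)<a$.
\item In case (B) with $a<0$, at least half of the edges from $v$ to
$D\setminus\{x\}$ have weight $b$, so these $k-1$ edges have nonnegative total
weight. Hence $\sigma(v)\ge a$ and $r-\sigma(v)\le(s-1)a<a$.
\end{itemize}
This proves \eqref{gap}.

As in Step~3, give the edges from $v\in S$ to $C$ weight $a$, and raise one to
$b$ if this is needed to give $c(v)$ the parity of $r$. If now $c(v)=r$, then
by \eqref{gap} at least two of these edges have weight $a$. Raising two of them
makes $c(v)=r+2$. Step~4 completes the proof.
\end{proof}

The degree bound in both theorems is best possible. On a 6-cycle, a proper
weighting must give three different weights to the edges of a perfect matching.

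\end{document}
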